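\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Spreading that avoids motifs on strongly clustered scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spreading process may be required to cover a macroscopic part of a network and yet stay clear of a fraction $T$ of its triangles. The threshold for this has been estimated for weakly clustered networks. We determine it rigorously as $T\to0$, prefactor included, for geometric scale-free networks, in which triangles overlap on all scales. The critical transmissibility is proportional to $T^{1/2}$ for degree exponent $2<\tau<5/2$ and to $T^{3-\tau}$ for $5/2<\tau<3$, with corresponding laws for cliques of any size. One-dimensional (hyperbolic) networks with rapidly decaying connection probability behave differently: avoiding any positive fraction of the motifs makes percolation impossible.
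\end{abstract}

\maketitle

An infection or a message often has to be kept out of certain tightly knit groups, and it is natural to ask how much this impairs its ability to travel. Alarcon and Jensen \cite{aj} made the question precise. A fraction $T$ of the triangles of a network is declared forbidden, their nodes are removed, and one asks whether the remainder percolates. Building on Serrano and Bogu\~n\'a \cite{sb}, they obtained an approximate criterion in terms of the degree distribution $P(k)$ and the clustering coefficient $c(k)$. Their calculation assumes an uncorrelated network with $c(k)=O(k^{-2})$, so that even a hub lies in a bounded number of triangles on average. It also treats the removals as independent and expands the survival probability to first order in $T$.

Exact treatments of clustered percolation have appeared since \cite{newman,miller,karrer}, but they need the motifs to be arranged in a tree-like way. In that setting cliques matter little when degrees are large \cite{sp}. The standard models that combine power-law degrees with strong, overlapping clustering are geometric \cite{skb,krioukov,bkl}. Their $c(k)$ decays as $1/k$ or more slowly \cite{fhms,hhm}, and for degree exponent $2<\tau<3$ their ordinary percolation threshold vanishes \cite{dw}. The closest rigorous results we know concern the spread-out limit of spatial percolation \cite{penrose,spread} and one-dimensional models with independent weights \cite{glm}. They do not cover motif avoidance, where the removal of a node depends on the edges themselves and the dependence has unbounded range.

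Our aim is to solve the problem on these networks. We show that, for small $T$, the threshold is fixed by $P(k)$ and $c(k)$ in spite of the loops, and that its exponent changes at $\tau=5/2$. We also find a regime in which the same $P(k)$ and $c(k)$ exponents occur but there is no percolation at all.

{\it Model} -- Nodes $u=(x_u,w_u)$ have a position and a weight. They form a Poisson process $V$ on $\mathbb R^d\times[1,\infty)$ with intensity $dx\,\nu(dw)$, where $\nu(dw)=(\tau-1)w^{-\tau}dw$ and $2<\tau<3$. Given $V$, the network $G$ links each pair independently with probability
\begin{equation}
\varphi_{uv}=\varphi\left(\frac{|x_u-x_v|^d}{w_uw_v}\right).
\end{equation}
The function $\varphi:[0,\infty)\to[0,1]$ is non-increasing, $\varphi(s_0)>0$ for some $s_0>0$, and $\varphi(s)=O(s^{-\beta})$ for some $\beta>1$. For $d=1$ and $\varphi(s)=1/(1+s^\beta)$ this is the infinite-volume $\mathbb S^1$, or hyperbolic, model at inverse temperature $\beta$. A node of weight $w$ has a Poisson degree of mean $\mu w$, where
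\[
\mu=I\,\frac{\tau-1}{\tau-2},\qquad I=\int_{\mathbb R^d}\varphi(|x|^d)\,dx .
\]

A motif is a clique of $G$ with $m+1$ nodes, $m\ge2$, so triangles correspond to $m=2$. Every set of $m+1$ nodes is marked independently with probability $T$, and a node \emph{survives} if it lies in no marked motif. Every edge is \emph{open} independently with probability $p$, the transmissibility. Clusters are the components formed by surviving nodes and open edges. The threshold $p_c(T)$ is the infimum of those $p$ for which an infinite cluster has positive probability.

Below, $C$ and $c$ are positive constants independent of $T$, and $\sim$ means that the ratio tends to one. Means of sums over nodes are computed with the Mecke formula, that is, by adding the nodes to $V$ and integrating over them.

We first need the mean number $t_j(w)$ of cliques of $j+1$ nodes containing a given node of weight $w$. Put $t_0=1$, $t=t_m$ and
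\[
b=m(3-\tau),\qquad a=\max(1,b).
\]
Place the node at the origin. Write the weight of the lightest other member as $wy$ and its position as $x_1=(w^2y)^{1/d}\xi$. Write the remaining weights as $wy\zeta_i$, with $\zeta_i\ge1$, and the positions as $x_1+(wy)^{2/d}\eta_i$. This change of variables gives
\begin{equation}\label{eq:t}
t(w)=w^b\int_{1/w}^\infty y^{b-2}g(y)\,dy,
\end{equation}
\[
g(y)=\frac{(\tau-1)^m}{(m-1)!}\int \varphi(|\xi|^d)
\prod_{2\le i<j\le m}\varphi\Big(\frac{|\eta_i-\eta_j|^d}{\zeta_i\zeta_j}\Big)
\prod_{i=2}^m\Big[\varphi\Big(\frac{|\eta_i|^d}{\zeta_i}\Big)\varphi\Big(\frac{|\xi+y^{1/d}\eta_i|^d}{\zeta_i}\Big)\frac{d\eta_i\,d\zeta_i}{\zeta_i^{\tau}}\Big]d\xi .
\]
Dropping the product over pairs and one of the two factors in each bracket shows that $g(y)\le C\min(1,y^{1-m})$. Since $\varphi$ is continuous almost everywhere, dominated convergence gives $g(y)\to g(0)>0$ as $y\to0$. Hence, as $w\to\infty$,
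\begin{equation}\label{eq:tas}
t(w)\sim\begin{cases}
Kw^b, & K=\int_0^\infty y^{b-2}g(y)\,dy,\quad b>1,\\
Kw\ln w, & K=g(0),\quad b=1,\\
Kw, & K=g(0)/(1-b),\quad b<1.
\end{cases}
\end{equation}
The same holds for $t_j$, $j\geq1$, with $j$ in place of $m$. For triangles these three regimes are known \cite{fhms,hhm}, and total clique counts were studied in \cite{ms}.

The function $t$ is continuous and strictly increasing. For small $T$ we may therefore define $w_*$ by $Tt(w_*)=1$, and we set
\[
N=w_*^{3-\tau},\qquad
\Lambda=I\int_0^\infty y^2e^{-y^a}\nu(dy)=\frac{I(\tau-1)}{a}\,\Gamma\Big(\frac{3-\tau}{a}\Big).
\]

{\it The threshold} -- Our main result is the following.

\medskip\noindent{\bf Theorem.} (i) {\it Let $d\ge2$, or let $d=1$ and $\varphi(s)\ge cs^{-\beta'}$ for large $s$ and some $\beta'<2$. Then, as $T\to0$,}
\begin{equation}\label{eq:main}
p_c(T)\sim\frac1{\Lambda N}\sim\frac1\Lambda\times\begin{cases}
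(KT)^{1/m}, & \tau<3-1/m,\\
\big(KT\ln(1/T)\big)^{1/m}, & \tau=3-1/m,\\
(KT)^{3-\tau}, & \tau>3-1/m.
\end{cases}
\end{equation}
{\it For triangles this is equivalent to}
\begin{equation}\label{eq:pk}
p_c(T)\sim\frac{\langle k\rangle}{\sum_k k(k-1)P(k)Q(k)},\qquad Q(k)=\big(1-Tc(k)\big)^{k(k-1)/2}.
\end{equation}
(ii) {\it Let $d=1$ and $\int_0^\infty s\varphi(s)\,ds<\infty$, as is the case when $\beta>2$. Then for every $T>0$ all clusters are almost surely finite, even at $p=1$.}
\medskip

The function $Q(k)$ is the sampling probability of Ref.~\cite{aj}. Here it cannot be expanded, because its linear approximation turns negative at the degrees that dominate the sum. Equation (\ref{eq:pk}) has the form known for independent node removal on tree-like networks \cite{callaway}.

The second equivalence in Eq.~(\ref{eq:main}) follows by inverting Eq.~(\ref{eq:tas}). To obtain Eq.~(\ref{eq:pk}) we argue as in \cite{hhm}. Given the weight $w$ and the degree of a node, its neighbors are independent and identically distributed, and two of them are linked with probability $2t(w)/(\mu w)^2$. Given the degree $k$, the weight has density proportional to $w^{k-\tau}e^{-\mu w}$, which concentrates at $k/\mu$ with exponential tails. Thus $c(k)\sim2t(k/\mu)/k^2$ and $P(k)\sim(\tau-1)\mu^{\tau-1}k^{-\tau}$. With $k=\mu w_*y$ we get $Q(k)\to e^{-y^a}$. Equation (\ref{eq:t}) gives $Tt(w_*y)\ge y^b$ for $y\ge1$, so dominated convergence applies and the sum is asymptotic to $\mu^2N\Lambda/I$. Finally, $\langle k\rangle=\mu^2/I$.

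It remains to prove that $\Lambda Np_c\to1$, and part (ii). We write $p=\lambda/(\Lambda N)$ with $\lambda$ fixed.

{\it Motifs around a hub} -- Until the proof of (ii), lengths are measured in units of $w_*^{2/d}$ and weights by $y=w/w_*$. The linking rule keeps its form, the intensity becomes $N\,dx\,\nu(dy)$ on $y\ge1/w_*$, and $w^{3-\tau}=Ny^{3-\tau}\ge1$.

Fix a large power of two $A$, on which constants may depend, and call a node a \emph{hub} if $1/A\le y\le A$. Uniformly over hubs, $Tt(w)\to y^a$. Equation (\ref{eq:tas}) also gives
\begin{equation}\label{eq:norm}
TN^m\Big(1+\int_{1/w_*}^Ay^{b-2}dy\Big)\le C .
\end{equation}
Fix $1<\theta<\min(\beta,\tau-1)$ and put $\gamma=d(\theta-1)$. Then
\begin{equation}\label{eq:phi}
\varphi_{uv}\le C(y_uy_v)^\theta|x_u-x_v|^{-d\theta}.
\end{equation}
We need three estimates.

(a) {\it For a hub $v$, $1\le j\le m$ and $R\ge1$, the mean number of $(j+1)$-cliques containing $v$ and a node farther than $R$ from $v$ is at most $CR^{-\gamma}/T$.}

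Define a \emph{star} to be a node, its \emph{anchor}, together with a set of heavier neighbors. Every clique is a star anchored at its lightest member. For the cliques in question, one edge of that star is longer than $R/2$. An anchor of weight $y\le A$ has $\mu Ny^{3-\tau}$ heavier neighbors on average, and $v$ has at most $CNy\,\nu(dy)$ neighbors with weight in $dy$. By Eq.~(\ref{eq:phi}), restricting either count to edges longer than $R/2$ gives an extra factor $CR^{-\gamma}$. The mean is therefore at most
\[
CR^{-\gamma}\Big[N^j+\int_{1/w_*}^ANy\,(Ny^{3-\tau})^{j-1}\nu(dy)\Big],
\]
where the first term covers the case in which $v$ is the anchor. This increases with $j$, and for $j=m$ Eq.~(\ref{eq:norm}) gives (a).

Next let $W=w_*(\ln w_*)^{3}$ if $b>1$ and $W=w_*(\ln w_*)^{-3}$ if $b\le1$. A motif at $v$ is \emph{tame} if all its other members have $w\le W$. By Eq.~(\ref{eq:tas}),
\begin{equation}\label{eq:ext}
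Tt_j(W)\le C(\ln N)^{-3},\qquad 0\le j<m .
\end{equation}

(b) {\it At a hub the mean number of tame motifs is $(1-o(1))t(w)$. At any node with $y\ge1$, the mean number of tame motifs lying within distance $y^{1/d}$ is at least $cy/T$, with $c$ independent of $A$.}

For $b>1$ the first claim is dominated convergence in Eq.~(\ref{eq:t}). For $b\le1$, restrict that integral to $\zeta_i\le U$ and $y\le W/(Uw)$. This changes the asymptotics only by replacing $g(0)$ with its truncation, which tends to $g(0)$ as $U\to\infty$.

For the second claim put $s_1=2^{-d}\min(1,s_0)$. Take one member of weight $y'\le\min(1,W/2w_*)$ within $(s_1yy')^{1/d}$ of the node. Take the other $m-1$ within $(s_1y'^2)^{1/d}$ of that member, with weights in $[y',2y']$. Every link then has probability at least $\varphi(s_0)$. The mean is at least $cyN^m\int y'^{\,b-2}dy'$ over the stated range of $y'$, which is at least $cy/T$ by Eq.~(\ref{eq:tas}).

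(c) {\it Add nodes $v_1,\dots,v_n$ to $V$, and give each a bounded region $\Omega_i\subset\mathbb R^d$ and a number $\pi_i\in(0,1]$. Consider the tame motifs formed by $v_i$ and $m$ nodes of $V$ in $\Omega_i$, and let $H_i$ be $\pi_iT$ times their mean number. If $\sum_i\pi_i\mathbf 1_{\Omega_i}\le C\ln^2N$ everywhere, then, uniformly in $n$,}
\begin{equation}\label{eq:janson}
\mathbb P(\mbox{none of these motifs is marked})\le\exp\Big[-(1-o(1))\sum_iH_i\Big].
\end{equation}

Retain each marked motif of $v_i$ with probability $\pi_i$, and let $X$ count those retained. Janson's inequality \cite{jlr} states that $\mathbb P(X=0)\le\exp(-\mathbb EX+\Delta)$, where $\Delta$ is the mean number of pairs of retained motifs that share an underlying independent variable. It applies here after replacing $V$ by independently occupied sites of a fine grid and letting the mesh vanish, since only a bounded set of positions and weights is involved.

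Two such motifs are dependent only if they share a node $u$ of $V$. Fix the first motif, the $j\ge1$ shared nodes, and the added node $v_i$ of the second. The $m-j$ new nodes form a clique with $u$, so the mean number of retained second motifs is at most $\pi_iTt_{m-j}(W)\mathbf 1_{\Omega_i}(x_u)$. Summing and using Eq.~(\ref{eq:ext}) gives $\Delta\le C\,\mathbb EX/\ln N$. This proves (c).

{\it Below the threshold} -- Let $\lambda<1$. Estimate (c) does not apply to a path that returns too often to one place, so we first shorten paths.

Divide the nodes with $y\ge1/A$ into classes. A class consists of the nodes with $2^j\le y<2^{j+1}$ in one cube of a grid of side $2^{j/d}$, and its mean size is at most $CN$. Let $J=\lceil\ln^2N\rceil$. Degrees are finite, so an infinite cluster contains an infinite self-avoiding path. Follow this path, and whenever a class is visited for the $J$th time, jump to the last node of the path in that class. The result is a sequence $v_0,v_1,\dots$ of distinct surviving nodes, with at most $J+1$ in any class. Each step is an open edge or a jump within a class, and at most $n/J$ of the first $n$ steps are jumps.

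Apply (c) to $v_0,\dots,v_n$, ignoring nodes with $y<1/A$. For a hub take $\pi_i=1$ and the ball of radius $R$ around it. For $y_i>A$ take $\pi_i=y_i^{-1/2}$ and the ball of radius $y_i^{1/d}$. Then $\sum_i\pi_i\mathbf 1_{\Omega_i}\le C_RJ+CJ\sum_{j\ge0}2^{-j/2}$, as required. By (a) and (b), for any $\epsilon>0$, large $R$ and small $T$, all these nodes survive with probability at most $\prod_iq(y_i)$, where
\[
q(y)=1\quad(y<1/A),\qquad q(y)=e^{\epsilon-y^a}\quad(1/A\le y\le A),\qquad q(y)=e^{-c\sqrt y}\quad(y>A).
\]
The event in Eq.~(\ref{eq:janson}) involves no edge between two of the $v_i$, so the bound also holds conditionally on those edges. Choose $A$ large and then $\epsilon$ small, so that
\[
\lambda_1=\frac{\lambda I}{\Lambda}\int_0^\infty y^2q(y)\,\nu(dy)<1 .
\]

We now integrate over $v_n,v_{n-1},\dots,v_1$ in turn, starting from the bound $1\le w_*y_n$. An edge step maps the function $y$ to at most $\lambda_1y$, and a jump maps it to at most $CNy$. The mean number of sequences with $v_0$ in a given bounded set of positions and weights is thus at most a factor independent of $n$ times
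\[
\sum_{j\le n/J}\binom nj(CN)^j\lambda_1^{n-j}\le\Big[\lambda_1\Big(\frac{eJCN}{\lambda_1}\Big)^{1/J}\Big]^n .
\]
The bracket tends to $\lambda_1$ as $T\to0$. For small $T$ the mean therefore vanishes as $n\to\infty$, and there is no infinite cluster. Hence $\liminf\Lambda Np_c\ge1$ for every $d$ and $\varphi$.

{\it Above the threshold: one box} -- Let $\lambda>1$. As in \cite{spread}, we tile space by boxes of side $M$ and link their largest components. A box is named by its center $z\in M\mathbb Z^d$.

Consider the kernel $(\lambda/\Lambda)\varphi_{uv}$ on one box times $[1/A,A]$, with the measure $e^{-y^a}dx\,\nu(dy)$. Its Rayleigh quotient at the function $y$ tends to $\lambda$ as $M\to\infty$ and then $A\to\infty$. Fix $A$ and $M$ such that it exceeds one. Cut this set into small cells of masses $\sigma_i$, in the same way in every box, and let $\varphi_{ij}$ be the infimum of $\varphi_{uv}$ over cells $i$ and $j$. For fine cells and small $\epsilon_0$, the matrix $(\lambda/\Lambda)\varphi_{ij}(1-\epsilon_0)\sigma_j$ is irreducible and has an eigenvalue above one. The same is true for the union of two adjacent boxes.

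The \emph{reference graph} has $n_i=\lfloor(1-\epsilon_0)\sigma_iN\rfloor$ nodes in cell $i$ and independent edges with probabilities $p\varphi_{ij}$. We use Theorems 3.1, 3.6 and 3.9 of Bollob\'as, Janson and Riordan \cite{bjr}. For an irreducible supercritical graph of this kind they state the following, with probability tending to one. The largest component has $(\rho+o(1))N$ nodes for some $\rho>0$, and the second has $o(N)$. Moreover, for each $\epsilon>0$ there is a $\delta>0$ such that every deletion of at most $\delta N$ nodes leaves a component of at least $(\rho-\epsilon)N$ nodes.

After such a deletion every other component has at most $(\epsilon+o(1))N$ nodes. Let $\rho$ refer to a single box, and call a component \emph{large} if it has more than $\rho N/2$ nodes. We conclude that there is a $\delta>0$ for which the following holds with probability tending to one.

(R) After any deletion of at most $\delta N$ nodes per box, the reference graph has a large component in $z$, and at most one in the union of $z$ with any given adjacent box.

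We now find the reference graph inside the true network. Give each pair two independent uniform variables $U$ and $U'$. Declare it an open edge if $U\le p\varphi_{uv}$. Declare it an edge of $G$ if it is open or $U'\le(1-p)\varphi_{uv}/(1-p\varphi_{uv})$. This produces the correct law. The graph $G'$ defined by $U'\le\varphi_{uv}$ has the law of $G$, contains every edge of $G$ that is not open, and is independent of the variables $U$ given $V$.

Fix a large $R$. A motif or star containing a hub of $z$ is \emph{near} if it lies within distance $R$ of $z$, and \emph{far} otherwise. A hub $v$ of $z$ is \emph{eligible} if it lies in no marked near motif of $G'$. If $H(v)$ is the mean number of these, Jensen's inequality shows that $v$ is eligible with probability at least $e^{-H(v)}-o(1)\ge e^{-y_v^a}-o(1)$. By (b) and (c), two hubs are both eligible with probability at most $e^{-H(v)-H(v')}+o(1)$. The number of eligible hubs in cell $i$ thus has mean at least $(\sigma_i-o(1))N$ and variance $o(N^2)$.

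With probability tending to one we can therefore select the $n_i$ lightest eligible hubs in every cell of $z$ and of the adjacent boxes. The pairs with $U\le p\varphi_{ij}$ form a reference graph on them, and all its edges are open.

Let $E_z$ be the event that this selection succeeds, that (R) holds, and that at most $\delta N/2$ hubs of $z$ lie in a marked near motif of $G$ with an open edge. The mean number of such hubs is $O(pN)=O(1)$. Hence $\mathbb P(E_z)\to1$ for every fixed $R$. The event $E_z$ depends only on the configuration within $2R$ of $z$, and $\delta$ does not depend on $R$.

Let $F_z$ count the hubs of $z$ that lie in a marked far motif of $G$. Call $z$ \emph{good} if $E_z$ holds and $F_z\le\delta N/2$, and \emph{bad} otherwise. In a good box all but $\delta N$ of the selected hubs survive. By (R), the large components of adjacent good boxes then belong to one cluster. Estimate (a) gives
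\begin{equation}\label{eq:bad}
\limsup_{T\to0}\mathbb P(z\mbox{ is bad})\le CR^{-\gamma}.
\end{equation}

{\it Two or more dimensions} -- Equation (\ref{eq:bad}) alone does not imply percolation, since one very heavy node can spoil an arbitrarily large region. We separate the effect of $V$ from that of the edges and marks.

Let $L_k=2dM\cdot100^k$ and take $R=L_{k_0}$. For a node $u$ define
\[
r_k(u)=1+w_u^{\tau-3}\sum_{u':\,y_{u'}>y_u,\ |x_{u'}-x_u|\le L_k}\varphi_{uu'},\qquad
\psi_k(u)=Tw_u^{(3-\tau)(m-1)}r_k(u)^m .
\]
The sum has terms in $[0,1]$ and mean at most $\mu w_u^{3-\tau}$. Each moment of $r_k(u)$ is therefore bounded uniformly, also after adding one node to $V$. With $u$ running over the nodes within $L_k$ of $z$, and $v$ over the hubs of $z$, put
\begin{align*}
f_k(z)&=N^{-1}L_k^{-d\theta}\sum_uy_u^\theta\min(y_u,A)^{\theta+\tau-3},\\
h_k(z)&=L_k^{-d\theta}\sum_{u:\,y_u\le A}y_u^\theta\,\psi_k(u)\qquad(k\ge1),\\
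h_0(z)&=N^{-1}\sum_v\Big[1+N\psi_0(v)+\sum_{u:\,y_u<y_v}\varphi_{uv}\psi_0(u)\Big].
\end{align*}
These depend only on the part of $V$ within $2L_k$ of $z$. For every $x$,
\begin{equation}\label{eq:max}
\mathbb E\max_{|z-x|\le3L_k}\big[f_k(z)+h_k(z)\big]\le CL_k^{-\gamma}.
\end{equation}
To see this for $k\ge1$, extend the sums to the ball of radius $4L_k$ around $x$. The weight integral for $f_k$ converges because $1<\theta<\tau-1$. That for $h_k$ is at most $CTN^m\int_{1/w_*}^Ay^{\theta+b-3}dy$, which is bounded by Eq.~(\ref{eq:norm}). For $k=0$ there are boundedly many boxes, and Eq.~(\ref{eq:norm}) bounds $\mathbb Eh_0$.

Given a constant $B$, call $z$ \emph{clear} if $f_k(z)+h_k(z)\le BL_k^{-\gamma/2}$ for all $k\ge0$. We claim that for any $B$ and $\epsilon>0$, if $R$ is large and then $T$ is small, every finite set $\mathcal A$ of clear boxes satisfies
\begin{equation}\label{eq:prod}
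\mathbb P\big(F_z>\delta N/2\mbox{ for all }z\in\mathcal A\mid V\big)\le\epsilon^{|\mathcal A|}.
\end{equation}

In proving this we condition on $V$. Constants may depend on $B$ but not on $R$. A clear box $z$ has at most $CN$ hubs. Say that $u$ is in shell $k$ if $k$ is the least index with $|x_u-z|\le L_k$. Take an anchor $u$ in shell $k$ with $y_u\le A$. A heavier node $u'$ farther than $L_k$ from $u$ is at distance at least $L_j/200$ from it, where $j$ is the larger of $k+1$ and the shell of $u'$. Also $y_u^\theta\le y_u^{3-\tau}\min(y_{u'},A)^{\theta+\tau-3}$. By Eq.~(\ref{eq:phi}), the mean number of heavier neighbors of $u$ is at most
\begin{equation}\label{eq:out}
w_u^{3-\tau}\Big[r_k(u)+C\sum_{j>k}f_j(z)\Big]\le Cw_u^{3-\tau}r_k(u).
\end{equation}
If $k<k_0$, the nodes farther than $R$ from $z$ contribute only terms with $j>k_0$, and so at most $Cw_u^{3-\tau}R^{-\gamma/2}$.

The mean number of marked stars anchored at $u$ and containing a given hub $v$ of $z$ is thus at most $C\varphi_{uv}\psi_k(u)$, or $CN\psi_0(v)$ when $u=v$. For $k\ge1$ we have $\varphi_{uv}\le Cy_u^\theta L_k^{-d\theta}$. Summing over $v$ and over $u$ in shell $k$ gives at most $CNh_k(z)$. For $k<k_0$, a far star must contain a node beyond $R$, which gains a factor $CR^{-\gamma/2}$. For $k\ge k_0$, the $h_k(z)$ sum to at most $CR^{-\gamma/2}$. Let $S_u$ count the pairs made of a hub in a box of $\mathcal A$ and a marked star that contains it, is far for that box, and is anchored at $u$. We have shown that
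\[
\sum_u\mathbb ES_u\le CNR^{-\gamma/2}|\mathcal A| .
\]

Let $Z_u$ count the heavier neighbors of $u$ among the hubs of $\mathcal A$, and let $Y_u=\min(S_u,1+Z_u)$. Then $\sum_{z\in\mathcal A}F_z\le\sum_uY_u$. The $Y_u$ are independent, since each edge and each mark is assigned to its lightest member. Summing $\min(1,C|x_u-z|^{-d\theta})$ over boxes gives $\mathbb EZ_u\le CN$ for $y_u\le A$. Furthermore, $Z_u$ is a sum of independent indicators, and conditioning on one star raises it by at most $m$. For $0<s\le N$, the inequality $e^x\le1+xe^x$ then gives
\[
\mathbb Ee^{sY_u/N}\le1+\frac sN\,\mathbb E\big[S_ue^{s(1+Z_u)/N}\big]\le1+\frac sN\,e^{Cs}\,\mathbb ES_u .
\]
The left side of Eq.~(\ref{eq:prod}) is therefore at most $\exp[-s|\mathcal A|(\delta/2-Ce^{Cs}R^{-\gamma/2})]$. Choosing first $s$ and then $R$ large proves the claim.

We finish with a multiscale expansion of the kind used in \cite{gouere,rath}, restricted to the boxes centered on one coordinate plane. For $x\in L_k\mathbb Z^2$, the \emph{defect} $D_k(x)$ occurs if some box $z$ within $3L_k$ of $x$ has $f_k(z)+h_k(z)>BL_k^{-\gamma/2}$. For $k=k_0$ it also occurs if $E_z$ fails for such a box. The defect depends only on the configuration within $5L_k$ of $x$. Let $\omega=100^{-\gamma/4}$. Given $\epsilon$, choose $B$ by Eq.~(\ref{eq:max}) and Markov's inequality, then $R$, and then $T$, so that Eq.~(\ref{eq:prod}) holds and $\mathbb P(D_k(x))\le\epsilon\omega^{2k}$ for all $k$.

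Say that $(k,x)$ is \emph{crossed} if a chain of bad boxes, touching at least at corners, leads from within $L_k$ of $x$ to distance at least $2L_k$. If $k\ge1$, the places where the chain passes these two radii give crossed pairs $(k-1,x_1)$ and $(k-1,x_2)$ with $|x_i-x|\le2.02L_k$ and $|x_1-x_2|\ge98L_{k-1}$. There are at most $C$ choices for them.

Starting from a crossed pair, repeat this splitting, and stop a branch when its pair has a defect. If a branch reaches level $0$ without a defect, end it at a bad box within $L_0$. The result is a binary tree whose leaves are defects or boxes. All descendants of $(k,x)$ lie within $3L_k$ of $x$. Consequently the defect leaves depend on disjoint regions and are independent, and the box leaves are distinct.

Let $\mathcal O$ be the event that no $D_k(x)$ with $|x|\le6L_k$ occurs, for any $k$. It fails with probability at most $C\epsilon$. On $\mathcal O$, consider a tree with root $(k,x)$, where $|x|\le4L_{k+1}$. Each of its box leaves is clear and satisfies $E_z$: its ancestors take care of the levels up to $k$, and $\mathcal O$ of the others. Being bad, it has $F_z>\delta N/2$.

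The probability of an intersection of two events is at most the geometric mean of their probabilities. By Eq.~(\ref{eq:prod}), a given tree therefore occurs on $\mathcal O$ with probability at most the product of $\sqrt\epsilon\,\omega^j$ over its defect leaves of level $j$ and $\sqrt\epsilon$ over its box leaves. The sum $q_k$ of these products over trees with a given root obeys
\[
q_0\le C\sqrt\epsilon,\qquad q_k\le\sqrt\epsilon\,\omega^k+Cq_{k-1}^2 ,
\]
with $C$ depending only on $d$. For small $\epsilon$, induction gives $q_k\le C'\sqrt\epsilon\,\omega^k$.

Suppose that the box at the origin is not in an infinite connected set of good boxes. By planar duality it is bad or is surrounded by a closed chain of bad boxes. Then either some box within $3L_0$ of the origin is bad, or the chain meets the positive axis at a distance in $[3L_k,3L_{k+1})$ for some $k$. In the second case some $(k,x)$ with $|x|\le4L_{k+1}$ is crossed. The total probability is at most $C\epsilon+C\sum_kq_k$, which is below one for small $\epsilon$. This proves (i) for $d\ge2$.

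{\it One dimension} -- First let $\varphi(s)\ge cs^{-\beta'}$ with $\beta'<2$, and let $\lambda>1$. We merge clusters over doubling scales, in the spirit of \cite{ns}. The additional difficulty is that a connecting edge may complete a marked motif.

For an interval of $\ell$ boxes, let $N\ell\,\Theta(\ell)$ be the mean size of the largest cluster formed by its own hubs. Let $\mathcal C$ and $\mathcal C'$ be these clusters in two adjacent intervals of $\ell$ boxes, with ties broken by a fixed rule. Choose $\chi>0$ with $2\chi<\min(\gamma,2-\beta')$. Let $\mathcal F$ be the event that both clusters have at least $N\ell^{1-\chi}$ nodes and no open edge joins them.

Call a pair of hubs $e=\{v,v'\}$ \emph{harmful} if some marked set containing both has all its edges present, except possibly $e$. A third member of that set is at distance at least $|x_v-x_{v'}|/2$ from one of the two. By (a) with $j=m-1$, the pair is harmful with probability at most $C|x_v-x_{v'}|^{-\gamma}$. Since $\gamma<1$ here, the two intervals span at most $CN^2\ell^{2-\gamma}$ harmful pairs on average. Let $\mathcal H$ be the event that they span at most $N^2\ell^{2-2\chi}/2$. It fails with probability at most $C\ell^{2\chi-\gamma}$.

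Given $V$, let $\mathcal B_e$ be the event that $e$ is not harmful, that its ends lie in $\mathcal C$ and $\mathcal C'$, and that no other open edge joins these clusters. The state of a pair that is not harmful does not affect which nodes survive. Hence $\mathcal B_e$ is independent of the state of $e$, which is open with probability at least $cN^{-1}\ell^{-\beta'}$. The events $\mathcal B_e\cap\{e\mbox{ open}\}$ are disjoint, and on $\mathcal F\cap\mathcal H$ at least $N^2\ell^{2-2\chi}/2$ of the $\mathcal B_e$ occur. Therefore
\[
1\ge cN^{-1}\ell^{-\beta'}\,\mathbb E\sum_e\mathbf 1_{\mathcal B_e}\ge cN\ell^{2-2\chi-\beta'}\,\mathbb P(\mathcal F\cap\mathcal H),
\]
and $\mathbb P(\mathcal F)\le C\ell^{-c}$ uniformly in $T$.

Outside $\mathcal F$, the doubled interval has a cluster of at least $|\mathcal C|+|\mathcal C'|-N\ell^{1-\chi}$ hubs. On $\mathcal F$ we bound the loss by the total number of hubs and use the Cauchy--Schwarz inequality. This gives
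\[
\Theta(2\ell)\ge\Theta(\ell)-C\ell^{-c}.
\]
Choose $\ell_0$ so that the losses at the scales $2^j\ell_0$ sum to less than $\rho/8$. By Eq.~(\ref{eq:bad}), for large $R$ and small $T$, a given interval of $\ell_0$ boxes is entirely good with probability at least $1/2$. Thus $\Theta(\ell_0)\ge\rho/4$, and $\Theta(2^j\ell_0)\ge\rho/8$ for all $j$. If all clusters were finite, the density of hubs in clusters of more than $n$ nodes would vanish as $n\to\infty$, forcing $\Theta(\ell)\to0$. This completes the proof of (i).

For (ii) we return to the original units, fix $T>0$, and look for cut points, as in \cite{schulman}. Remove from $V$ the nodes in $\mathcal R_n=[-n,0]\times[1,4n/s_0]$, and define motifs and survival in what is left. Within distance $s_0w$ of any node $(x,w)\notin\mathcal R_n$ there are $\lfloor w/2\rfloor$ disjoint intervals of length $s_0$ that avoid $[-n,0]$. Independently, and with probability bounded below in terms of $T$, each contains $m$ nodes forming a marked motif with that node. The node thus survives with probability at most $C_Te^{-2c_Tw}$, uniformly in $n$. The mean number of edges between survivors that pass over the origin is at most
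\[
C_T\int_{x<0<x',\ (x,w)\notin\mathcal R_n}\varphi\Big(\frac{x'-x}{ww'}\Big)e^{-c_T(w+w')}\,dx\,dx'\,\nu(dw)\,\nu(dw').
\]
Without the restriction involving $\mathcal R_n$, the integral equals $\int_0^\infty s\varphi(s)ds\,[\int_1^\infty w^2e^{-c_Tw}\nu(dw)]^2$, which is finite. The restricted integral therefore vanishes as $n\to\infty$, and for large $n$ there is no such edge with positive probability.

Independently of this, $V\cap\mathcal R_n$ is empty with positive probability. So, with positive probability, no edge between survivors of the full model passes over the origin. By ergodicity there are almost surely infinitely many such cut points in both directions. Every cluster lies between two of them and is finite. This proves (ii).

{\it Summary and discussion} -- We have found the threshold for motif-avoiding spreading on networks whose clustering lies far outside the weak regime of Ref.~\cite{aj}, without assuming a tree-like structure or independent removals. For triangles and $\tau<5/2$, a process of small transmissibility $p$ can avoid a fraction of order $p^2$ of the motifs, with an exponent independent of $\tau$. For $\tau>5/2$ the fraction is of order $p^{1/(3-\tau)}$. In the hyperbolic model these laws hold for $\beta<2$, whereas for $\beta>2$ no positive fraction can be avoided. The exponents of $P(k)$ and $c(k)$ are the same in both cases, and so is the ordinary threshold, which is zero. Restricted spreading thus detects a feature of the geometry that these quantities miss. This supports the suggestion in \cite{aj} that it can serve as a probe of network structure.

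One conclusion of Ref.~\cite{aj} needs to be revised. It reports that, for some exponential networks, the critical cut-off of the original degree distribution first rises and then falls with $T$. This cannot happen for the process as defined. Mark each motif by comparing one uniform variable with $T$. The set of survivors then shrinks as $T$ grows, so a network that percolates at some $T$ percolates at every smaller one. A decrease of that threshold must come from the approximations.

Our results concern the infinite network and clique motifs, and Eq.~(\ref{eq:main}) is an asymptotic statement for $T\to0$. Among power-law connection functions, the one case left undecided is $d=1$ with $\varphi(s)$ of order $s^{-2}$. There we have proved only the lower bound $\liminf\Lambda Np_c\ge1$.

\end{document}
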